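\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\Rh}{\widehat R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[A dichotomy for parametric Presburger arithmetic]{A dichotomy for parametric expansions of Presburger arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any ring of integer-valued functions. We show that Presburger arithmetic with scalars from $R$ eliminates quantifiers, using integer division, if and only if the integer hull of each polyhedron over $R$ has boundedly many vertices. The same condition is equivalent to NIP, to model completeness after naming constants, and to the existence of polynomial counting formulas. At the other extreme, we show that for almost all pairs $(s,t)$ the scalars $s$ and $t$ uniformly define multiplication up to any polynomial bound. Two generic parameters therefore have exactly the power of bounded arithmetic.
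\end{abstract}

\maketitle

\section{Introduction}

This paper concerns sets of integer points defined by linear inequalities with varying coefficients, in the generality introduced by Goodrick \cite{G}:

\begin{definition}
Let $X$ be a nonempty set and let $R$ be a ring of functions $X\to\Z$ containing the constants. The language $\cL_R$ consists of $0,1,+,-,<$ and a function symbol for each $\alpha\in R$. Given a parameter $t\in X$, we interpret this symbol in $\Z$ as $x\mapsto\alpha(t)x$. An \emph{$R$-parametric Presburger family} is the family of sets $S_t\subseteq\Z^d$ defined by one $\cL_R$-formula as $t$ varies. Two formulas are \emph{equivalent} if they define the same set for every $t$.
\end{definition}

The basic case is $X=\N$ and $R=\Z[t]$, where Woods \cite{W} conjectured that $|S_t|$ is eventually quasi-polynomial. Goodrick proved that for every $R$ the quantifiers can be bounded by elements of $R$, once divisibility predicates are added. He conjectured that over $\Z[t]$ they can be removed altogether by means of integer division. Woods's conjecture was proved by Bogart, Goodrick and Woods \cite{BGW}, and Goodrick's by Mansutti and Starchak \cite{MS}.

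With two parameters there are bad examples. For specially constructed pairs of scalars, a long initial segment of multiplication is definable \cite{GP} and counting is hard \cite{BGNW}. This leaves two problems. Which rings of scalars behave as well as $\Z[t]$? And what are the definable sets when there are two free parameters? Glivick\'y and Pudl\'ak end \cite{GP} with model-theoretic versions of these questions. We answer the first for all rings, and the second for almost all values of the parameters.

\begin{definition}
\begin{enumerate}
\item $\cL'_R$ is $\cL_R$ together with the functions $g_\alpha(x)=\lfloor x/|\alpha(t)|\rfloor$ for $\alpha\in R$, where $g_\alpha(x)=0$ if $\alpha(t)=0$.
\item $\Rh$ is the smallest ring of functions which contains $R$ and is closed under $(\alpha,\beta)\mapsto g_\alpha(\beta)$.
\item $\cL^c_R$ is $\cL_R$ together with a \emph{constant} symbol for each element of $\Rh$.
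\item $R$ is \emph{tame} if, for every matrix $A$ and vector $b$ over $R$, the number of vertices of the \emph{integer hull} $\operatorname{conv}\{x\in\Z^n:A(t)x\le b(t)\}$ is bounded independently of $t$.
\end{enumerate}
\end{definition}

Our main result is the following. A \emph{step polynomial} is, piecewise, a polynomial in $\cL'_{\Rh}$-terms; see Definition~\ref{step}.

\begin{thm}\label{main}
For any $X$ and $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is tame.
\item Every $\cL_R$-formula is equivalent to a quantifier-free $\cL'_{\Rh}$-formula.
\item Every $\cL_R$-formula is equivalent to an existential $\cL^c_R$-formula.
\item For some ring $R'\supseteq R$ of functions on $X$, every $\cL_R$-formula is equivalent to an existential $\cL_{R'}$-formula.
\item The VC dimension of each $\cL_R$-formula $\varphi(x;y)$ is bounded independently of $t$.
\item For each $\cL_R$-formula $\varphi(x,y)$, the number of solutions $x$ is a step polynomial in $y$.
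\item For each $n\times n$ matrix $A$ over $R$ and each $C>1$, the volume of
$$\{z\in\R^n:\text{all successive minima of }\diag(e^{-z_i})A(t)\Z^n\text{ lie in }[1/C,C]\}$$
is bounded as $t$ ranges over the parameters with $\det A(t)\neq0$.
\end{enumerate}
\end{thm}

Here $x$ and $y$ are tuples. For rings closed under integer division, (2) is exactly the statement of Goodrick's conjecture. By (4), no supply of further scalars can repair it when it fails. Condition (6) is the general form of Woods's conjecture: it implies that $t\mapsto|S_t|$ belongs to $\Rh$ whenever the sets $S_t$ are finite. Condition (7) says that the diagonal orbit of the lattice $A(t)\Z^n$ spends a bounded time in each compact set of lattices.

Using (7) we construct new tame rings. They include rings with any number of algebraically independent generators, and the ring $\Z[s,t]$ on a Zariski dense set of pairs satisfying $t\le s\le t^{O(1)}$. The same construction covers $\Z[t]$, so the proof does not depend on the one-parameter theorems.

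Glivick\'y and Pudl\'ak asked whether linear arithmetic with two or more independent scalars has models which are NIP or model complete, and whether such models can be characterized. Example~\ref{tower} shows that they exist. The next statement characterizes them among all ultraproducts of standard structures.

\begin{cor}\label{models}
Let $\cU$ be an ultrafilter on $X$, and let $M$ be the ultraproduct of the $\cL_R$-structures on $\Z$. Then $M$ is NIP if and only if its theory is model complete after naming some constants. Both hold if and only if, for each system $Ax\le b$ over $R$, the number of vertices of the integer hull is bounded on a set in $\cU$.
\end{cor}

Our second theorem shows that the behavior found in \cite{GP} is typical, and that it reaches as far as Goodrick's theorem allows. Recall that a \emph{$\Delta_0$-formula} is a formula of $(\N,+,\cdot,<)$, with full multiplication, in which all quantifiers are bounded.

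\begin{thm}\label{generic}
There is a set $X\subseteq\N^2$ of density $1$ on which the ring $R=\Z[s,t]$ has the following properties for every $k$.
\begin{enumerate}
\item A single $\cL_R$-formula defines multiplication on $[0,t^k]$ for all $(s,t)\in X$.
\item A family of sets $S_{s,t}\subseteq[0,t^k]^d$, $(s,t)\in X$, is an $R$-parametric Presburger family if and only if it is defined by a $\Delta_0$-formula in $s,t,x_1,\dots,x_d$.
\end{enumerate}
\end{thm}

For instance, there is a two-parameter Presburger family whose cardinality, for almost all $(s,t)$, is the number of primes up to $t$.

Section 2 contains notation, examples and a comparison with earlier results. All proofs are in Section 3.

\section{Tame rings and round boxes}

We usually suppress $t$. A quantity is \emph{bounded} if it is bounded independently of $t$ and of the values of any free variables.

The indicator function of $\{t:\alpha(t)\ge0\}$ is $1+g_{\alpha^2+1}(\alpha)$. By Tarski's theorem, any first-order condition over the real field on finitely many elements of $\Rh$ therefore has its indicator function in $\Rh$. We will freely make definitions by such cases.

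\begin{definition}\label{step}
A function $X\times\Z^k\to\N\cup\{\infty\}$ is a \emph{step polynomial} if its domain can be partitioned by finitely many quantifier-free $\cL'_{\Rh}$-formulas so that on each piece it equals either $\infty$ or
$$P(\tau_1(y),\dots,\tau_p(y))/\alpha.$$
Here $P$ is a polynomial over $\Rh$, the $\tau_i$ are $\cL'_{\Rh}$-terms, and $\alpha\in\Rh$ does not vanish on the piece.
\end{definition}

Let $N$ be a norm on $\R^n$ with unit ball $B$, and let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Z^n$. Call linearly independent vectors $u_1,\dots,u_n\in\Z^n$ \emph{$C$-reduced} if $N(u_j)\le C\lambda_j$ for all $j$. We use two classical facts \cite{Cas}: the lattice $\Z^n$ has an $n$-reduced basis, and
$$2^n/n!\le\lambda_1\cdots\lambda_n\operatorname{vol}B\le2^n.$$
Since $B$ contains the convex hull of the points $\pm y_j/N(y_j)$, we get
\begin{equation}\label{det}
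|\det(y_1,\dots,y_n)|\le n!\prod_j N(y_j)/\lambda_j
\end{equation}
for any $y_1,\dots,y_n$. If the columns of $U$ form a $C$-reduced basis, Cramer's rule then gives
\begin{equation}\label{coord}
|(U^{-1}x)_j|\le n!\,C^{n-1}N(x)/\lambda_j .
\end{equation}

\begin{definition}
For a nonsingular $n\times n$ matrix $A$ and $r\in\R_{>0}^n$, put
$$\|x\|_r=\max_i|(Ax)_i|/r_i .$$
We say that $r$ is \emph{$C$-round} for $A$ if all successive minima of $\Z^n$ in this norm lie in $[1/C,C]$. Let $\Omega(A,C)$ be the set of the vectors $\log r$ for which this holds.
\end{definition}

This is the set in condition (7), taken with the maximum norm. Every point within distance $1$ of $\Omega(A,C)$ lies in $\Omega(A,3C)$. So (7) holds if and only if each $\Omega(A(t),C)$ is covered by boundedly many unit cubes.

The following proposition is our source of tame rings.

\begin{prop}\label{extend}
Let $R$ be a countable tame ring on $X=\N$, and let $u:\N\to\Z$. Suppose that for each $\alpha\in R$ there is a finite set $F\subseteq R$ such that for all large $t$:
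\begin{enumerate}
\item $u(t)>|\alpha(t)|$, and
\item if $\alpha(t)\ne0$, then $u(t)\equiv\beta(t)\pmod{\alpha(t)}$ for some $\beta\in F$.
\end{enumerate}
Then $R[u]$ is tame.
\end{prop}

\begin{example}
Taking $R=\Z$ and $u=t$ shows that $\Z[t]$ is tame. By polynomial division, $\widehat{\Z[t]}$ consists of eventual quasi-polynomials. So (6) gives the counting theorem of \cite{BGW}. After separating finitely many values and residue classes of $t$, (2) gives the elimination theorem of \cite{MS}, without its algorithmic part.
\end{example}

\begin{example}\label{tower}
Let $t_1=t$ and $t_{k+1}=(2^{t_k})!$. Proposition~\ref{extend}, with $F=\{0\}$, shows that every $\Z[t_1,\dots,t_k]$ is tame.

Let $M$ be a nonprincipal ultraproduct for $R=\Z[t_1,t_2]$. There the fields $\Q(t_1)$, $\Q(t_2)$ and $\Q(t_1,t_2)$ are closed under taking integer parts. This follows by polynomial division, using for the last field that every nonzero element of $\Z[t_1]$ divides $t_2$. So each constant of $\cL_R^c$ is defined by an equation $\alpha x=\beta$. Hence $M$ is NIP, and its theory is model complete without additional constants.

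Neither scalar is definable from the other. Indeed, by Lemma~\ref{elim}(c) below, a unary function definable from the scalar $t_i$ is piecewise of the form $\kappa x$ plus a function bounded in $M$, where $\kappa\in\Q(t_i)$. But $t_1$ and $t_2$ are algebraically independent.
\end{example}

\begin{example}
Independent scalars need not be far apart in size. For each system of inequalities over $\Z[w,z]$, there are $d\in\Z[w]$ and $e\ge2$, with $d(w)\geq1$ for $w\ge e$, such that the number of vertices of the integer hull is bounded on
$$\{(w,d(w)z'):w\ge e,\ z'\ge w^e\}.$$
Otherwise, letting $e$ grow and making $d$ divisible by more and more polynomials, we would get a sequence contradicting Proposition~\ref{extend}.

Enumerate the systems over $\Z[s,t]$ and put $w_0=s$, $w_1=t$. At stage $k\ge1$, write the $k$-th system over $\Z[w_k,w_{k-1}]$, take $d_k,e_k$ as above, and substitute
$$w_{k-1}=d_k(w_k)(w_k^{e_k}+w_{k+1}).$$
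The pairs $(s,t)$ obtained from integers $w_k\ge w_{k+1}\ge\max_{j\le k}e_j$ are Zariski dense. On them, the first $k$ integer hulls have boundedly many vertices. Choose a finite set $X_k$ of these pairs lying on no curve of degree at most $k$. Then $\Z[s,t]$ is tame on the Zariski dense set $\bigcup_kX_k$, where $t\le s\le d_1(t)(t^{e_1}+t)$.
\end{example}

\begin{example}
For $\beta>0$, the vertices of the integer hull of $\{x\ge1,\ \beta y\le\alpha x\}$ include every other convergent of $\alpha/\beta$. So in a tame ring, Euclid's algorithm takes boundedly many steps on each pair of elements. In particular $\Z[s,t]$ on $\N^2$ and $\Z[t,\lfloor\sqrt2\,t\rfloor]$ on $\N$ are not tame. We do not know whether this condition on pairs implies tameness.
\end{example}

\subsection{Comparison with previous work}

For general $R$, the known results bound quantifiers without eliminating them \cite{Wei,LS,G}. For one scalar, Glivick\'y \cite{Gl} proved model completeness, and NIP follows (see \cite{GP}). The proofs in \cite{BGW,MS} expand the variables in base $t$, an operation which is not available over a general ring. Vertices of integer hulls over $\Z[t]$ were described by Calegari and Walker \cite{CW} and Shen \cite{Sh}, and lattice reduction over $\Z[t]$ was studied in \cite{LLL}. Theorem~\ref{main} shows that a bound on the number of vertices is by itself enough for elimination and counting, and that it is necessary.

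Our proof borrows several ideas from integer programming. Deciding feasibility from rounded linear functions of $b$ goes back to Kannan \cite{K}, and Eisenbrand and Shmonin \cite{ES} find the relevant directions among vertices of integer hulls. Their method recurses on slices of the polyhedron. We avoid slices, because their coefficients need not lie in $R$. The reflection in Lemma~\ref{vertex} is the one used in \cite{CHKM}, and the rest of that lemma is an elementary relative of McMullen's work on well-rounded lattices in diagonal orbits \cite{McM}. Counting by signed decompositions of cones is Barvinok's method \cite{BP}; compare also \cite{AR}. What we add is a decomposition with a bounded number of terms. The midpoint argument in Lemma~\ref{midpoint} is close to one in \cite{GP}.

The constructions in \cite{GP,BGNW} choose the scalars so that a continued fraction stores prescribed data. In Theorem~\ref{generic} the scalars are random, and the multiplication table is much too large to be stored in them, so it must be computed. Real scalar multiplication has been studied in \cite{HT,H}, and our coding of sets of convergents is a finite version of Hieronymi's use of Ostrowski representations in \cite{H}. We also use Nepomnja\v s\v ci\u\i's method \cite{Nep} of guessing a computation at checkpoints.

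\section{Proofs of Theorems~\ref{main} and \ref{generic}}

We first derive (2), (3) and (6) from tameness and then prove the converse implications. The last two subsections prove Proposition~\ref{extend} and Theorem~\ref{generic}.

\subsection{Eliminating quantifiers}

In this subsection, the constants in $O(\cdot)$ depend only on the dimension $n$. The first lemma puts every vertex of an integer hull in a round box with a known center.

\begin{lem}\label{vertex}
Let $A$ be an $m\times n$ integer matrix, let $b\in\Z^m$, and let $x$ be a vertex of the integer hull of $Ax\le b$. Then there are a set $I$ of $n$ rows with $\det A_I\ne0$ and an $(n\cdot n!)$-round $r$ for $A_I$ such that $\|x-A_I^{-1}b_I\|_r\le1$.
\end{lem}

\begin{proof}
We use the following consequence of Cramer's rule twice. Suppose finitely many linear forms span the dual of a $k$-dimensional space, and choose $k$ of them with determinant of largest absolute value. Then each form is a combination of the chosen ones with coefficients in $[-1,1]$.

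Put $r_i=b_i-(Ax)_i+1/2$. No nonzero $v\in\Z^n$ satisfies $|(Av)_i|\le r_i$ for all $i$, since then $x+v$ and $x-v$ would both lie in the polyhedron. In particular $A$ has rank $n$. Choose $I$ by applying the observation to the forms $(Av)_i/r_i$, and discard the other rows. Now $\lambda_1\ge1/n$ and $\|x-A_I^{-1}b_I\|_r\le1$. The second inequality persists when $r$ increases.

For $k=0,\dots,n$ in turn, we arrange that $\lambda_1\ge1/(n\cdot k!)$ and that there are $k$ independent integer vectors of norm at most $1$. Suppose this holds for some $k<n$, and let $V$ be the span of these vectors. Let $\mu$ be the least norm of an integer vector outside $V$. If $\mu\le1$ there is nothing to do.

Otherwise, use the observation to choose $k$ of the $n$ forms on $V$, and increase $r_j$ continuously for one form which was not chosen. Nonzero integer vectors in $V$ keep norm at least $1/(n(k+1)!)$. The volume of the unit ball tends to infinity, so $\lambda_1\to0$ and hence $\mu\to0$. Stop when $\mu=1$.
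\end{proof}

Next we show that tameness makes lattice reduction a computation of bounded length.

\begin{lem}\label{bases}
Let $R$ be tame and let $A$ be an $n\times n$ matrix over $R$. There is a finite list of matrices over $\Rh$ with the following property. Whenever $\det A(t)\ne0$ and $r\in\R^n_{>0}$, one of them evaluates at $t$ to an $O(1)$-reduced basis of $\Z^n$ for $\|\cdot\|_r$.
\end{lem}

\begin{proof}
Fix $t$ and $r$. Let $\ell_1,\dots,\ell_{2n}$ be the coordinate forms and the rows of $A$. For $\theta\in[0,1]$ consider the norm
$$N_\theta(x)=(1-\theta)\sum_i|x_i|+\theta\sum_i|(Ax)_i|/r_i,$$
with successive minima $\lambda_j(\theta)$. It is linear on each closed cone $K$ given by prescribing the signs of the $\ell_i$.

Let $\mathcal V$ be the set of all vertices of the convex hulls of the sets $K\cap(c+2\Z^n)$, for these cones $K$ and $c\in\{0,1\}^n$. By tameness, $|\mathcal V|$ is bounded. For each $\theta$, the set $\mathcal V$ contains a shortest vector of each class modulo $2$. Take an $n$-reduced basis for $N_\theta$ and replace each of its vectors by such a representative. The determinant stays odd, so we get an $n$-reduced tuple in $\mathcal V^n$.

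The set of $\theta$ for which a given tuple is $n$-reduced is closed, and $[0,1]$ is connected. Hence there are $\theta_0=0,\theta_1,\dots,\theta_p=1$, with $p\le|\mathcal V|^n$, such that any two consecutive norms have a common $n$-reduced tuple. Put $C=n2^n$.

\begin{claim}
Suppose that $(u_j)$ is a $C$-reduced basis for $N_\theta$, and that some tuple $(v_j)$ is $n$-reduced for both $N_\theta$ and $N_{\theta'}$. Then a $C$-reduced basis for $N_{\theta'}$ can be obtained from $1$ and the entries of $A$ and $(u_j)$ by $O(1)$ ring operations and integer divisions.
\end{claim}

To see this, write $v_j=\sum_ia_{ij}u_i$. By \eqref{coord}, $a_{ij}=O(\lambda_j(\theta)/\lambda_i(\theta))$. So every $j\times j$ minor in the first $j$ columns of $(a_{ij})$ is an integer of size $O(1)$. In the basis $(u_i)$, there are thus only $O(1)$ possibilities for the flag spanned by $v_1,\dots,v_n$. After applying one of a fixed finite set of unimodular matrices, we may assume that $u_1,\dots,u_j$ and $v_1,\dots,v_j$ have the same span for every $j$. We will not use again that $(u_j)$ is reduced.

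Now define $u'_j$ recursively. The affine space $u_j+\operatorname{span}(u'_1,\dots,u'_{j-1})$ contains $v_j/k$ for some nonzero integer $k$. So the minimum of $N_{\theta'}$ on it is at most $n\lambda_j(\theta')$. This minimum is attained at a vertex of its intersection with one of the cones $K$. Such a vertex $u_j+\sum_{i<j}c_iu'_i$ is determined by $j-1$ equations $\ell_i=0$, so the $c_i$ are given by one of $O(1)$ instances of Cramer's rule. Put
$$u'_j=u_j+\sum_{i<j}\lfloor c_i\rfloor u'_i .$$
Then $(u_j')$ is a basis, and by induction
$$N_{\theta'}(u'_j)\le n\lambda_j(\theta')+\sum_{i<j}N_{\theta'}(u'_i)\le n2^{j-1}\lambda_j(\theta').$$
This proves the Claim.

The standard basis is $1$-reduced for $N_0$. After $p$ applications of the Claim we reach a $C$-reduced basis for $N_1$, which is $nC$-reduced for $\|\cdot\|_r$. It has been obtained from $A(t)$ by a bounded number of operations. There are finitely many such sequences of operations, and each defines a matrix over $\Rh$.
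\end{proof}

These bases give test points for integer feasibility. We need to describe the test points in two ways: by terms over $\Rh$, and by formulas which multiply variables only by elements of $R$.

\begin{lem}\label{test}
Let $R$ be tame and let $A$ be an $m\times n$ matrix over $R$. There are finitely many quantifier-free $\cL_R^c$-formulas $\chi_k(z,b)$, tuples of $\cL'_{\Rh}$-terms $\tau_k(b)$, and finite sets $F_k\subseteq\Rh^n$ such that for all $t$ and all $b\in\Z^m$:
\begin{enumerate}
\item[(a)] $\chi_k(z,b)$ has boundedly many solutions $z\in\Z^n$, and $\tau_k(b)$ is one of them;
\item[(b)] for any choice of solutions $z_k$, every vertex of the integer hull of $Ax\le b$ lies in $\bigcup_k(z_k+F_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be a large integer depending only on $n$. The index $k$ ranges over pairs $(I,U)$, where $I$ is a set of $n$ rows and $U$ is in the list of Lemma~\ref{bases} for $A_I$. Put $\rho_i=\sum_j|(AU)_{ij}|$ and
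$$B=\{y\in\R^n:|(Ay)_i|\le\rho_i\text{ for }i\in I\}\supseteq U[-1,1]^n.$$
Call the pair \emph{valid} at $t$ if $\det A_I\ne0$, $\det U=\pm1$, and $B\subseteq U[-C,C]^n$. The indicator function of validity lies in $\Rh$.

Where the pair is not valid, let $\chi_k$ say $z=0$ and put $\tau_k=0$. Where it is valid, write $p=A_I^{-1}b_I$ and put
$$\chi_k:=\bigwedge_{i\in I}|(Az)_i-b_i|\le\rho_i,\qquad\tau_k=U\lfloor U^{-1}p\rfloor .$$
The formula $\chi_k$ says $z\in p+B$, so (a) follows from the two inclusions for $B$.

Let $F_k=U([-2C,2C]^n\cap\Z^n)$. Given a vertex $x$, take $I$ and $r$ from Lemma~\ref{vertex}, and take $U$ in the list which is an $O(1)$-reduced basis for $\|\cdot\|_r$. Since $r$ is $O(1)$-round, we have $\rho_i=O(r_i)$, and \eqref{coord} gives $|U^{-1}y|_\infty=O(\|y\|_r)$ for all $y$. So for large $C$ the pair $(I,U)$ is valid and $x-p\in U[-C,C]^n$. It follows that $x-z_k\in F_k$.
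\end{proof}

\begin{lem}\label{elim}
Let $R$ be tame and let $\varphi$ be an $\cL_R^c$-formula.
\begin{enumerate}
\item[(a)] $\varphi$ is equivalent to $\exists z\,\psi$, where $\psi$ is a quantifier-free $\cL^c_R$-formula with boundedly many solutions $z$.
\item[(b)] $\varphi$ is equivalent to a quantifier-free $\cL'_{\Rh}$-formula.
\item[(c)] If $\varphi=\varphi(x,y)$, there are finitely many tuples of $\cL'_{\Rh}$-terms in $y$, one of which is a solution $x$ whenever a solution exists.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi(x,y)$ be a quantifier-free $\cL_R^c$-formula. Write it as a disjunction of systems $Ax\le b(y)$ with $A$ over $R$, each confining $x$ to an orthant. A nonempty integer hull of such a system has a vertex. Collect the data of Lemma~\ref{test} for all these systems, and put
$$\chi(z,y):=\bigwedge_k\chi_k(z_k,b(y)),\qquad\eta(z,y):=\bigvee_k\bigvee_{f\in F_k}\psi(z_k+f,y).$$
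Then
$$\exists x\,\psi\iff\eta(\tau(b(y)),y)\iff\exists z\,(\chi\wedge\eta),\qquad\neg\exists x\,\psi\iff\exists z\,(\chi\wedge\neg\eta).$$
By the last equivalence, existential $\cL^c_R$-formulas are closed under negation. Hence every $\cL^c_R$-formula is equivalent to an existential one. The first two equivalences now give all three assertions.
\end{proof}

\subsection{Counting}

We write $[K]$ for the indicator function of a set $K$, and $\cone V$ for the cone generated by the columns of $V$.

\begin{lem}\label{cones}
Let $R$ be tame and let $A$ be an $n\times n$ matrix over $R$. There is a finite set $Y\subseteq\Rh^n$ such that, whenever $\det A\ne0$, the cone $K=\{x:Ax\ge0\}$ satisfies
\begin{equation}\label{signed}
[K]=\sum_Ve_V[\cone V]
\end{equation}
outside the hyperplanes spanned by vectors of $Y$. Here the matrices $V$ have columns in $Y$ and $0<|\det V|\le n!$. All their columns lie in one open half-space, and the $e_V$ are bounded integers.
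\end{lem}

\begin{proof}
By \eqref{coord}, a shortest nonzero vector has bounded coordinates in a reduced basis. So Lemma~\ref{bases} gives a finite set $Y=-Y$ which, at each $t$, contains all shortest vectors for all the norms $\|\cdot\|_r$.

Fix $t$, and let $\Delta=\{r\ge0:\sum r_i=1\}$. For nonzero $v\in Y$, let $Z_v\subseteq\Delta$ be the closure of the set of interior points $r$ for which $v$ is shortest. These sets cover $\Delta$, and
\begin{equation}\label{face}
r\in Z_v\text{ and }r_i=0\quad\Longrightarrow\quad(Av)_i=0 .
\end{equation}
Indeed, at any interior point some $r_j$ is at least $1/n$, so the $j$-th column of $\adj A$ shows that $\lambda_1\le n|\det A|$. Thus $|(Av)_i|\le n|\det A|\,r_i$ throughout $Z_v$. Applying \eqref{face} at the vertices of $\Delta$, we see that $Y$ contains generators of the edges of $K$.

Suppose that $v_1,\dots,v_n$ are independent and the sets $Z_{v_j}$ have a common point. This point is interior by \eqref{face}, and all the $v_j$ are shortest there. So $|\det(v_1,\dots,v_n)|\le n!$ by \eqref{det}.

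Choose a linear form $h$ which is positive on $K\setminus\{0\}$ and nonzero on $Y\setminus\{0\}$, and put $H=\{h=1\}$. Triangulate $\Delta$, and label each vertex $p$ of the triangulation by some $v$ with $p\in Z_v$ and $h(v)>0$. By compactness, if the triangulation is fine enough, the sets $Z_v$ for the labels of any one simplex have a common point. Let $f:\Delta\to H$ be affine on each simplex and send a vertex labeled $v$ to $v/h(v)$.

By \eqref{face}, $f$ maps the facet $r_i=0$ into the hyperplane $(Ax)_i=0$. There is an affine bijection $f_0:\Delta\to K\cap H$ with the same property, and the straight-line homotopy from $f$ to $f_0$ also has it. Let $y\in H$ lie outside the hyperplanes spanned by $Y$. Then $f$ and $f_0$ have the same degree at $y$. The degree of $f_0$ is $\pm[K](y)$. The degree of $f$ is a signed count of the simplices with independent labels whose image contains $y$, and the signs do not depend on $y$. This proves \eqref{signed} where $h>0$. Elsewhere both sides vanish.

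Finally, \eqref{signed} is a system of linear equations in boundedly many unknowns $e_V$, with coefficients and right-hand sides in $\{0,1\}$. Only finitely many such systems exist, so the integer solution can be taken bounded.
\end{proof}

\begin{lem}\label{count}
If $R$ is tame, then condition \textup{(6)} holds.
\end{lem}

\begin{proof}
Finiteness of $\{x:\varphi(x,y)\}$ is a first-order condition, and so it is quantifier-free by Lemma~\ref{elim}(b). Assume that it holds.

By Lemma~\ref{elim}(a), $\varphi$ is equivalent to $\exists z\,\psi(x,z,y)$ with at most $N$ witnesses $z$, for a constant $N$. By inclusion--exclusion, the number of solutions of $\varphi$ is
$$\sum_{k=1}^N(-1)^{k-1}\,\#\Big\{(x,z_1,\dots,z_k):z_1<_{\rm lex}\dots<_{\rm lex}z_k,\ \bigwedge_i\psi(x,z_i,y)\Big\}.$$
Each of these finite sets is a disjoint union of the sets of integer solutions of finitely many systems $Ax\le b(y)$ with $A$ over $R$. A rational polyhedron with a finite, nonzero number of integer points is a polytope. So by Cramer's rule we may add inequalities $|x_i|\le\beta\sum_j|b_j|$, with $\beta\in R$ large, without changing the count. After distinguishing the signs of the $b_j$, it remains to count the integer solutions of $Ax\le b$ when this defines a polytope for every $b\in\Z^m$.

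For each set $I$ of $n$ rows, apply Lemma~\ref{cones} to $K_I=\{x:A_Ix\le0\}$, obtaining $Y_I$. There are finitely many candidates for the identity \eqref{signed}, and the validity of each is a first-order condition over the real field. Working by cases, we may therefore fix which $A_I$ are nonsingular, the identity for each of them, and the value of each $\det V$. The points of $\Z^n\cap V[0,1)^n$ have the form $Vk/|\det V|$ with $k$ bounded, so we may also assume that they are given by a fixed list over $\Rh$.

Let $\delta=(E^{-1},\dots,E^{-m})$, where $E\in\Rh$ is large. If $c\ne0$ is an integer vector with entries less than $E/2$ in absolute value, then $c\cdot\delta\notin\Z$. The polytope $P=\{x:Ax\le b+\delta\}$ has the same integer points as before. If $E$ exceeds finitely many suitable elements of $\Rh$, then two further properties hold for all integer $b$.

First, the inequalities which are tight at any point of $P$ have independent rows. Otherwise Cramer's rule gives an integer relation $cA=0$ among them, and then $c\cdot(b+\delta)=0$. So the vertices of $P$ are the points $p_I=A_I^{-1}(b_I+\delta_I)$ which lie in $P$, each arising once, with tangent cones $p_I+K_I$. Whether $p_I\in P$ is a quantifier-free condition on $b$.

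Second, no hyperplane spanned by $Y_I$ contains an integer point after translation by $p_I$. Indeed, it has an integer normal vector $w$ whose entries are minors of $Y_I$, and taking $c=w\adj A_I$ shows that $w\cdot p_I\notin\Z$.

Brion's theorem \cite{Br,BP} says that $\sum_{x\in P\cap\Z^n}e^{\xi\cdot x}$ is the sum of the meromorphic continuations of the corresponding series for the tangent cones at the vertices. By the second property we may expand each series using \eqref{signed}. The resulting series converge on a common open set, thanks to the half-space condition. The series for $p_I+\cone V$, where $V$ has columns $v_j$, is
$$\sum_{c\in\Z^n\cap V[0,1)^n}\frac{\exp\big(\xi\cdot(c+V\lceil V^{-1}(p_I-c)\rceil)\big)}{\prod_j(1-e^{\xi\cdot v_j})}.$$
The vectors $c+V\lceil V^{-1}(p_I-c)\rceil$ are $\cL'_{\Rh}$-terms in $b$. Put $\eta=(1,E,\dots,E^{n-1})$, so that $\eta\cdot v_j\ne0$ for large $E$. Substitute $\xi=\zeta\eta$ and take the constant term of the Laurent expansion in $\zeta$. This expresses $|P\cap\Z^n|$ as a polynomial over $\Q$ in these terms, in $E$, and in the numbers $(\eta\cdot v_j)^{\pm1}$, as required.
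\end{proof}

\subsection{The converse implications}

\begin{lem}\label{midpoint}
Condition \textup{(4)} implies condition \textup{(1)}.
\end{lem}

\begin{proof}
Let $T$ be the set of integer solutions of $Ax\le b$ which are not the midpoint of two distinct integer solutions. It is definable and contains the vertices of the integer hull. By (4), there are constants $p,q$ such that $T$ is the union of the projections of $q$ sets of the form $P\cap\Z^p$, with $P$ a polyhedron. If $|T|>q2^p$, then two distinct points of $T$ have lifts which lie in the same $P$ and agree modulo $2$. Their midpoint then lies in $T$, a contradiction.
\end{proof}

\begin{lem}\label{nip}
Condition \textup{(6)} implies condition \textup{(5)}.
\end{lem}

\begin{proof}
Call a function \emph{split} if it has the form $f(x)+f'(y)$ for arbitrary real-valued $f,f'$. Each $\cL'_{\Rh}$-term in $(x,y)$ is split on each of boundedly many pieces, which are determined by the signs of boundedly many split functions. This follows by induction on terms, because $\lfloor a+a'\rfloor-\lfloor a\rfloor-\lfloor a'\rfloor$ is determined by the sign of $\{a\}+\{a'\}-1$.

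Apply (6) to the number of $z$ satisfying $\varphi(x,y)\wedge z=0$. We obtain a fixed semialgebraic set $\Sigma\subseteq\R^k\times\R^k$ and, for each $t$, maps $F,F'$ into $\R^k$ such that $\varphi(x,y)$ holds exactly when $(F(x),F'(y))\in\Sigma$. Semialgebraic relations have finite VC dimension.
\end{proof}

For the next lemma we use Dudley's theorem \cite{D}. It says that in any probability space, a class of measurable sets of VC dimension at most $d$ has an $\varepsilon$-dense subclass, in the $L^1$ metric, of size bounded in terms of $d$ and $\varepsilon$.

\begin{lem}\label{fourier}
Condition \textup{(5)} implies condition \textup{(7)}.
\end{lem}

\begin{proof}
Fix $A$ and $C$. For each $C$-round $r$ choose an $n$-reduced basis $U_r$. Its columns have norm at most $nC$. By \eqref{coord}, each row $w$ of $U_r^{-1}$ satisfies $|w\cdot x|\le C_1\|x\|_r$, where $C_1=n!\,n^{n-1}C$. Applying this to $x=A^{-1}(r_ie_i)$, we get
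$$(nC)^{-1}\max_j|(AU_r)_{ij}|\le r_i\le C_1\sum_j|(AU_r)_{ij}| .$$
So $U_r$ determines $\log r$ up to a bounded error. It suffices to bound the number of vectors which occur as rows of the matrices $U_r^{-1}$.

Since $A$ is integral, every $C$-round $r$ has $r_i\ge1/C$. Multiplying $A$ by a constant only translates $\Omega(A,C)$, so we may assume that $r_i\ge16C_1$. Choose integers $a_i$ with
$$r_i/(16C_1)\le a_i+\tfrac12\le r_i/(8C_1),$$
and let $T_r$ be the image in $\R^n/\Z^n$ of the box
$$\{x:-a_i-\tfrac12\le(Ax)_i<a_i+\tfrac12\text{ for all }i\}.$$
A point $x$ lies in $T_r$ exactly when the integers $y_i=\lfloor(Ax)_i+1/2\rfloor$ satisfy the $\cL_R$-formula
$$\varphi(y;a):=\exists z\bigwedge_i|y_i-(Az)_i|\le a_i .$$
So the class of all the sets $T_r$ has bounded VC dimension.

On the box, each row $w$ of $U_r^{-1}$ satisfies $|w\cdot x|\le1/8$. In particular the box injects into the torus. By Minkowski's second theorem its volume is at least some $c=c(n,C)>0$. The Fourier coefficient of $[T_r]$ at $w$ therefore has real part at least $c\cos(\pi/4)\ge c/2$.

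By Dudley's theorem, boundedly many sets approximate all the $T_r$ to within $c/4$ in $L^1$. Each row $w$ is a frequency at which one of these sets has a Fourier coefficient of modulus at least $c/4$. By Parseval's identity, each set has at most $16/c^2$ such frequencies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{models}]
By Lemmas~\ref{elim} and \ref{count}, (1) implies (2), (3) and (6). Each of (2) and (3) implies (4) with $R'=\Rh$, and (4) implies (1) by Lemma~\ref{midpoint}. Lemmas~\ref{nip} and \ref{fourier} lead from (6) through (5) to (7).

Finally assume (7), and put $C=n\cdot n!$. Given $Ax\le b$, cover each $\Omega(A_I,C)$ by boundedly many unit cubes meeting it, and choose a point $\log r\in\Omega(A_I,C)$ in each cube. By Lemma~\ref{vertex}, every vertex of the integer hull lies in one of the sets $\{x:\|x-A_I^{-1}b_I\|_r\le3\}$. As $\lambda_1\ge1/C$, each contains at most $(6C+1)^n$ integer points. So (1) holds.

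In each implication, one instance of the conclusion used only finitely many instances of the hypothesis. The proof therefore remains valid if each instance of each condition is only required to hold on a set in $\cU$. The Corollary follows by \L o\'s's theorem. For model completeness, use Lemma~\ref{elim}(a) in one direction, and (4) with $R'=\Z^X$ in the other.
\end{proof}

\subsection{Proof of Proposition~\ref{extend}}

We verify (7) for a matrix $A$ over $R[u]$. For a single $t$ the set $\Omega(A(t),C)$ is bounded, since $r_i\ge1/C$ and Minkowski's theorem bounds $\prod r_i$. If (7) fails, the volumes therefore tend to infinity along a nonprincipal ultrafilter on $\N$. Work in the corresponding ultrapower ${}^*\R$. We will cover the internal set $\Omega(A,C)$ by countably many unit cubes. By $\aleph_1$-saturation finitely many then suffice, which is a contradiction.

Replace $R$ by its image in ${}^*\Z$. Let $K$ be its fraction field, let $\cO$ be the convex hull of $K$ in ${}^*\R$, and let $\mathfrak m$ be the maximal ideal of this valuation ring. Since $u>\cO$, the element $u$ is transcendental over $K$, and every nonzero element of $K(u)$ lies in $K^\times u^\Z(1+\mathfrak m)$.

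Let $r$ be $C$-round for $A$. Modulo $\cO^\times$, the norm of a nonzero vector in $K[u]^n$ has the form $u^e/r_i$ with $e\in\N$. Products of $n$ such values form a well-ordered set. So we can choose a $K[u]$-basis $G=(v_1,\dots,v_n)$ of $K[u]^n$ which minimizes $\prod_j\|v_j\|_r$ modulo $\cO^\times$.

Fix positive representatives of the cosets of $\cO^\times u^\Z$, including $1$. Write
$$r_i\in\cO^\times\rho_iu^{k_i},\qquad\|v_j\|_r\in\cO^\times u^{e_j}/\sigma_j,\qquad H_{ij}=\frac{\sigma_j\,(Av_j)_i}{\rho_i\,u^{k_i+e_j}},$$
where $\rho_i$ and $\sigma_j$ are representatives. Then $H_{ij}\in\cO$. If $\rho_i\ne\sigma_j$, it is not a unit. If $\rho_i=\sigma_j$, it lies in $K(u)$. So $H$ is congruent modulo $\mathfrak m$ to a matrix $h$ over $K$, and $h_{ij}=0$ unless $\rho_i=\sigma_j$.

The matrix $h$ is invertible. Otherwise there is a nontrivial relation $\sum\gamma_jh_j=0$, with all $\gamma_j\in K^\times$, among some columns having the same $\sigma_j$. Among them choose $l$ with $e_l$ largest. Replacing $v_l$ by $\sum\gamma_ju^{e_l-e_j}v_j$ gives another basis and multiplies $\|v_l\|_r$ by an element of $\mathfrak m$. This contradicts minimality.

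Thus $H\in GL_n(\cO)$, and so $(G^{-1}x)_j\|v_j\|_r\in\cO\,\|x\|_r$ for all $x$. Choose a positive $d\in R$ such that $dG$ and $dG^{-1}$ have entries in $R[u]$. There are $n$ independent vectors of ${}^*\Z^n$ of norm at most $C$, and for each $j$ one of them has $|(G^{-1}x)_j|\ge1/d$. Hence $\|v_j\|_r\in\cO$. Also $\|dv_j\|_r\ge1/C$, so $\|v_j\|_r$ is a unit. It follows that $\sigma_j=1$ and $e_j=0$. Since $h$ has no zero row, every $\rho_i$ is $1$. We have shown that
$$r_i=c_iu^{k_i}\text{ with }c_i\in\cO^\times,\qquad AG=\diag(u^{k_i})H .$$

By hypothesis there is $u_0\in R$ with $u\equiv u_0\pmod{d^2}$. Let $G_0$ be the result of substituting $u_0$ for $u$ in $G$. Then $U=GG_0^{-1}=1+(G-G_0)G_0^{-1}$ has entries in ${}^*\Z$. Its determinant is $1$, because $\det G\in K^\times$. Putting $A'=hG_0^{-1}\in GL_n(K)$, we obtain
$$\diag(r)^{-1}AU=\big(\diag(c)^{-1}Hh^{-1}\diag(c)\big)\,\diag(c)^{-1}A'.$$
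The first factor on the right is infinitesimally close to the identity. So $c$ is $2C$-round for $A'$. After clearing denominators, condition (7) for $R$ confines $\log c$ to finitely many unit cubes depending only on $A'$. There are countably many choices of $A'$ and $(k_i)$, and this gives the required cover. \qed

\subsection{Proof of Theorem~\ref{generic}}

Let $t$ be large, and put $L=\log t$, $N=\lfloor t^{1/100}\rfloor$ and $\alpha=s/t$. From now on $\|\cdot\|$ denotes the distance to the nearest integer. The fractional part $\{s^jx/t\}$ equals $(s^jx\bmod t)/t$, so comparisons between such quantities are $\cL_R$-definable.

The plan is to use the continued fraction of $\alpha$ as a small memory, and the maps $x\mapsto\{s^jx/t\}$ as hash functions. With these we compute residues modulo small numbers, and the residues determine products.

We recall some facts about the convergents $p_i/q_i$ of $\alpha$ \cite{Kh}. Write $q_i\alpha-p_i=(-1)^i\theta_i$. Before the expansion ends,
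$$\frac1{2q_{i+1}}<\theta_i\le\frac1{q_{i+1}},\qquad\theta_{i-1}\ge\theta_i+\theta_{i+1},\qquad\|d\alpha\|\ge\theta_{i-1}\quad(0<d<q_i).$$
The denominators $q_i>1$ are exactly the $q>1$ such that $\|q\alpha\|<\|d\alpha\|$ for $0<d<q$. If $q=q_i$, the points $d\alpha$ with $0\le d<q$ cut the circle into arcs of length between $1/(2q)$ and $2/q$. For such $q$, let
$$H^q_j(x)=\text{the least }d\in[0,q)\text{ minimizing }\|s^jx/t-d\alpha\|.$$
Then $H^q_j(x)=H^q_j(x')$ implies $\|s^j(x-x')/t\|\le2/q$, while $\|s^jx/t-d\alpha\|<1/(4q)$ with $0\le d<q$ implies $H^q_j(x)=d$.

For $1\le v\le N$, let $w^+(v)$ and $w^-(v)$ be the integers $w\in[1,v]$ for which $\{w\alpha\}$ is least and greatest, respectively. These are the denominators of the Farey neighbors of $\alpha$. So the pair $(w^+,w^-)$ starts at $(1,1)$, and whenever it changes, one entry is replaced by the sum of the two. Let $\mathcal W$ be the set of all entries which occur; they are denominators of convergents or intermediate fractions. Put
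\begin{align*}
\mathcal E&=\{q_2,q_4,q_6,\dots\}\cap[1,N],\\
\mathcal D&=\{|w-w'|:w\ne w'\in\mathcal W\}\cup\{kw:w\in\mathcal W,\ 1\le k\le2L^6\}.
\end{align*}
Finally, let $J$ be the least $q_i\ge L^{1/20}$, and let $Q$ be the greatest $q_i\le N$.

\begin{definition}
The pair $(s,t)$ is \emph{good} if:
\begin{enumerate}
\item[(a)] $\|q\alpha\|\ge1/\big(q(\log2q)^2\log L\big)$ for $1\le q\le t^{1/3}$;
\item[(b)] for each $y\in\mathcal D$ there is $j\in[2,221]$ with $\|s^jy/t\|>2/J$;
\item[(c)] $(H^J_2,H^J_3)$ maps $\mathcal E$ onto $[0,J)^2$;
\item[(d)] for each $y\in(0,t)$ there is $j\in[0,1000]$ with $\|s^jy/t\|>2/\sqrt N$.
\end{enumerate}
\end{definition}

Under (a), the expansion of $\alpha$ continues past $t^{1/3}$, and $q_{i+1}\le q_i(\log2q_i)^2\log L\le L^3q_i$ for $q_i\le t^{1/3}$. So the objects above are well defined, and for large $t$,
\begin{equation}\label{sizes}
J\le L^{1/10},\quad Q\ge\sqrt N,\quad|\mathcal E|\ge L^{9/10},\quad|\mathcal W|=O(L^4),\quad|\mathcal D|=O(L^{10}).
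\end{equation}

\begin{lem}\label{density}
The good pairs have density $1$ in $\N^2$.
\end{lem}

\begin{proof}
The integers $t$ whose squarefull part is at most $\log t$ have density $1$, and goodness depends only on $t$ and $s\bmod t$. So fix such a $t$ and choose $s\in[0,t)$ uniformly. We show that each condition fails with probability $o(1)$.

The probability that $\|q\alpha\|<\eta$ is at most $2\eta+q/t$. Summing over $q$, we see that (a) fails with probability $O(1/\log L+t^{-1/3})$.

For (b) and (c), condition on $\alpha$ lying in a given open Farey interval of order $2N$ which contains a value satisfying (a). This fixes $J,\mathcal E,\mathcal W,\mathcal D$, and they satisfy \eqref{sizes}. Now $s$ ranges over $M\ge t/N^3$ consecutive integers. Weyl's inequality \cite[Lemma 2.4]{V} bounds the average of $e^{2\pi if(s)}$ by
$$O_{k,\varepsilon}\big(M^\varepsilon(q^{-1}+M^{-1}+qM^{-k})^{2^{1-k}}\big)$$
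when $f$ has degree $k\ge2$ and rational leading coefficient with exact denominator $q$. Take $f=\sum_{j=2}^{221}a_js^j/t$, with integers $|a_j|\le N^3$ not all zero. Then $t/N^3\le q\le t$, so the average is $O(t^{-c})$ for an absolute constant $c>0$.

The Erd\H os--Tur\'an--Koksma inequality \cite{KN} bounds the discrepancy of a finite sequence in a torus of fixed dimension by
$$O\Big(L^{-11}+\sum_{0<|a|_\infty\le L^{11}}\frac{|\sigma(a)|}{\prod_i\max(1,|a_i|)}\Big),$$
where $\sigma(a)$ is the average of $e^{2\pi ia\cdot x}$ over the sequence. For fixed $y\in\mathcal D$, apply this to the points $(s^jy/t)_{2\le j\le221}$ as $s$ varies. The probability that $y$ violates (b) is at most $(4/J)^{220}+O(L^{-11})=O(L^{-11})$. So (b) fails with probability $O(1/L)$.

Next, for fixed $s$, apply it to the points $(s^2q/t,s^3q/t)$ with $q\in\mathcal E$. Expanding the square shows that the mean of $|\sigma(a)|^2$ over $s$ is $1/|\mathcal E|+O(t^{-c})$. So the mean discrepancy is $O(L^{-9/20}\log^2L)=o(J^{-2})$. With probability $1-o(1)$, every open square of side $1/(2J)$ therefore contains one of the points, and (c) holds.

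Finally suppose that $y$ violates (d). Put $\eta=2/\sqrt N$ and write $y/t=y'/t'$ in lowest terms. The residues $y_j$ of $s^jy'$ modulo $t'$ of least absolute value satisfy $|y_j|\le\eta t'$. In particular $\eta t'\ge1$. By the pigeonhole principle there is a primitive integer vector $(c_0,\dots,c_{1000})$, with entries $O((\eta t')^{1/1000})$, such that $\sum c_jy_j=0$. Then $s$ is a root of $\sum c_jx^j$ modulo $t'$.

There are $O((\eta t')^{1+1/1000})$ such polynomials. Each has at most $1000^{\omega(t)}\log t=t^{o(1)}$ roots modulo $t'$, where $\omega(t)$ is the number of prime factors of $t$. Summing over the $t^{o(1)}$ divisors $t'$ of $t$, we find that (d) fails with probability at most $\eta\,t^{1/1000+o(1)}=o(1)$.
\end{proof}

Let $X$ be the set of good pairs with $s\le t^2$ and $t$ sufficiently large. It has density $1$. In the next two lemmas, \emph{definable} means definable by one formula for all $(s,t)\in X$, in which auxiliary integers such as $N,J,Q$ may be substituted for free variables. Call a definable set \emph{small} if it has a definable injection into $[0,J)^k$ for a fixed $k$.

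\begin{lem}\label{tc}
Reachability in a definable directed graph on a small set is definable, uniformly in any further variables.
\end{lem}

\begin{proof}
The set $\mathcal E$ is definable, since it consists of the convergent denominators $q\in(1,N]$ with $\{q\alpha\}<1/2$. Given $P\subseteq\mathcal E$, let $z$ be the sum of its elements. We claim that for $q=q_i\in\mathcal E$,
$$q\in P\iff\{(z-x)\alpha\}\ge\{q\alpha\}\text{ for all }x\in[0,q).$$
Let $z'$ be the sum of the elements of $P$ below $q$. Then $z'<q$, because $q_{j+2}\ge2q_j$. Telescoping the inequalities $\theta_j\le\theta_{j-1}-\theta_{j+1}$ gives
$$\{(z-z')\alpha\}=\sum_{j\ge i,\ q_j\in P}\theta_j<\theta_{i-1}.$$
The points $x\alpha$ with $0\le x<q$ are at least $\theta_{i-1}$ apart, so $x=z'$ minimizes $\{(z-x)\alpha\}$. The displayed sum is at least $\theta_i$ if $q\in P$, and less than $\theta_{i+1}$ otherwise. This proves the claim.

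We can thus quantify over all subsets of $\mathcal E$. By (c), we can quantify over all binary relations on $[0,J)$. A sequence of $J$ points of $[0,J)^k$ is given by $k$ such relations. So from a graph on $[0,J)^k$ we can define the graph of paths of length less than $J$. Repeating this $2k$ times defines reachability, since $(J-1)^{2k}\ge J^k$.
\end{proof}

\begin{lem}\label{mult}
The graph of multiplication, restricted to $[0,N]^3$, is definable.
\end{lem}

\begin{proof}
Represent the integers below $J^{40}$ by the elements of $[0,J)^{40}$ in lexicographic order. By Lemma~\ref{tc}, iterating the successor defines addition of these representatives modulo any $m<J^{40}$, and iterating addition defines multiplication modulo $m$. Since $J^{40}\ge L^2$, the least common multiple of these moduli exceeds $N^2$. So for $x,y,z\in[0,N]$ we have $xy=z$ if and only if this holds modulo every such $m$. It suffices to define the representative of $x\bmod m$ for $x\in[0,N]$.

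Put $H=(H^J_2,\dots,H^J_{221})$. By (b), $H$ separates any two integers whose difference lies in $\mathcal D$. In particular $\mathcal W$ is small. Follow the successive pairs $(w^+,w^-)$ from $(1,1)$, carrying along their residues modulo $m$. Each step is one addition, so Lemma~\ref{tc} defines $w\bmod m$ for all $w\in\mathcal W$.

For general $x$, consider the definable set
$$C_x=\{y\in[0,x]:\{y\alpha\}<\{y'\alpha\}\text{ whenever }y<y'\le x\},$$
which contains $x$ and $0$. If $0<y\in C_x$, the next smaller element is $y-w(y)$, where $w(y)$ is the least positive $w$ with $\{w\alpha\}\le\{y\alpha\}$. By minimality, $w(y)\in\mathcal W$.

We check that $C_x$ is small. As $y$ decreases through $C_x$, the value $\{y\alpha\}$ decreases, so $w(y)$ never decreases. Thus the elements with a given step $w$ form a progression $y,y-w,\dots,y-(k-1)w$, and $k\{w\alpha\}\le\{y\alpha\}$. Let $q$ be the greatest convergent denominator not exceeding $w$. We have $\{y\alpha\}<\{d\alpha\}$ for $0<d<q$, so $\{y\alpha\}\le2/q\le2L^3/w$. Also $\{w\alpha\}\ge1/(wL^3)$ by (a). Hence $k\le2L^6$, and differences within the progression lie in $\mathcal D$. It follows that $y\mapsto(H(w(y)),H(y))$ is injective on $C_x\setminus\{0\}$.

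Now walk through $C_x$ from $x$ to $0$, adding up the steps modulo $m$. By Lemma~\ref{tc}, this defines $x\bmod m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
Fix $k$. Using Lemma~\ref{mult} and tuples of a fixed number of digits in base $\lfloor N^{1/3}\rfloor$, we obtain a definable copy of the integers up to any fixed power of $t$, with addition, multiplication and order. The map $\iota$ sending an integer to its copy is definable on $[0,N]$. We must extend its definition to larger integers.

By (d) and \eqref{sizes}, the definable map
$$G=(H^Q_0,\dots,H^Q_{1000}):[0,t)\to[0,N]^{1001}$$
is injective. The corresponding map $G'$ on the copy is definable by its arithmetic, from the copies of $t$, $Q$ and $s\bmod t$. For $x\in[0,t)$, the element $\iota(x)$ is the unique $x'$ below $\iota(t)$ with $G'(x')=\iota(G(x))$. So $\iota$ is definable on $[0,t)$. Digits in base $t$ are definable, so it is definable on $[0,t^{2k}]$. Pulling back the product defines multiplication on $[0,t^k]$.

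This definition uses auxiliary integers. Quantify them existentially, adding the condition that they define a function on $[0,t^k]^2$ satisfying $x\cdot0=0$ and $x\cdot(y+1)=x\cdot y+x$. These equations determine multiplication, which proves (1).

Since $s\le t^2$ on $X$, evaluating a $\Delta_0$-formula at $s$, $t$ and a point of $[0,t^k]^d$ involves only integers below a fixed power of $t$. By (1), it translates into $\cL_R$. Conversely, by Goodrick's theorem \cite{G}, every $\cL_R$-formula is equivalent to one built from linear inequalities and divisibility by elements of $\Z[s,t]$, with all quantifiers bounded by elements of $\Z[s,t]$. Such a formula is equivalent to a $\Delta_0$-formula. This proves (2).
\end{proof}

\end{document}
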